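\documentclass[twocolumn,preprintnumbers,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bfk}{\bm{k}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Gapless Quark Excitations Surviving Resonant Diquark-pair
Scattering to All Orders in Heated Quark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show what becomes of the quark spectrum above the critical
temperature $T_c$ of two-flavor color superconductivity when the
scattering off the static pairing soft mode is summed to all orders.
We prove in the quasiclassical limit that the density of states never
falls below one third of its free value. The bound is sharp, holds for
any coupling and inside the Ginzburg region, and is violated by the
T-matrix approximations. A second bound shows that a third of the
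spectral weight lies in the middle of the gap which these approximations
predict for a sufficiently soft mode. An exact reduction of the color
structure gives the pseudogap in closed form down to $T_c$, at leading
order in the inverse number of diquark components. We also solve exactly
an ensemble of pair fields which has the Ornstein-Zernike correlation
function of the soft mode. Its spectral function has a peak at the Fermi
surface, instead of a depression, for every coupling.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Heavy-ion collisions at moderate energies and neutron-star mergers
produce matter which is both dense and warm. Quark matter under such
conditions may be too hot to be a color superconductor and still contain
strong diquark correlations \cite{KKKN02,Vosk04,Maslov}. Their possible
signals, such as an excess of soft dileptons, are under active study
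\cite{KK26}. It is therefore important to know what kind of quark
excitations exist just above the critical temperature $T_c$.

In this Letter, we shall show that the pairing soft mode of two-flavor
quark matter cannot open a gap in the quark spectrum, however strongly it
is excited. The reason is that the pair field is an antisymmetric matrix
in an odd number of colors.

Let us recall the present picture. Kitazawa, Koide, Kunihiro and Nemoto
found that the soft mode produces a pseudogap in the density of states
(DOS) \cite{KKKN04,KKKN05}. Kitazawa, Kunihiro and Nemoto \cite{KKN} then
increased the diquark coupling $G_C$ and obtained numerically a gap-like
spectral function and a triple-valued dispersion relation. They explained
both by resonant scattering, which gives a BCS spectrum when the soft
mode is concentrated at zero energy and momentum. They used the
non-selfconsistent T-matrix approximation, and left open what happens in
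the Ginzburg region, where the fluctuations are nonlinear.

Later work has remained at the level of ladder diagrams. The recent
account \cite{KK26} uses the same approximation, and Ref.~\cite{Maslov}
its selfconsistent version. Pang, Wang and He \cite{PWH} extended it
below $T_c$. They found three peaks for the unpaired color, and concluded
that the central one disappears completely at and above $T_c$.

Higher orders have been studied in condensed matter physics, where a
static order parameter is treated as a random potential
\cite{LRA,Sad,PC}. One has there finite-order calculations and
approximate resummations \cite{Sad,Tch99,Fujimoto,Yanase}, and exact
solutions for an infinite correlation length or for special ensembles
with exponential correlations \cite{Sad,BK,Bartosch}. We take over this
formulation. Those studies, however, do not involve the color structure
from which our results follow.

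We shall demonstrate the following, which to our knowledge is new:
(1)~For any distribution of the static pair field, the DOS obeys
$N(\omega)\ge N_0/3$, with $N_0$ the free value at the Fermi surface.
(2)~The spectral weight near the free dispersion has a lower bound, which
tends to $1/3$ in the very limit where Ref.~\cite{KKN} obtains a gap.
(3)~The remainder $N-N_0/3$ is exactly the DOS of a color-singlet
problem, which has a $1/n$ expansion through the Ginzburg region.
(4)~There is an exactly solvable ensemble with the same two-point
function as the soft mode, and its spectral function at the Fermi
momentum has a local maximum at the Fermi energy for every coupling.
All four concern the static soft mode. Results (1), (3) and (4) also use
the quasiclassical limit, in which the relevant energies and wave numbers
are small compared with the quark chemical potential $\mu$.

\section{Formulation for the static soft mode}

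We adopt the model of Ref.~\cite{KKN}: massless quarks of two flavors
with a four-Fermi attraction $G_C$ in the scalar color-antitriplet
channel. A Hubbard-Stratonovich transformation introduces the pair field
$\Delta=(\Delta_1,\Delta_2,\Delta_3)$. Because the soft mode slows down
near $T_c$, we keep its zero Matsubara component. The quarks of one
flavor and the holes of the other are then governed by
\begin{equation}
H=\begin{pmatrix}\bm{\alpha}\cdot\bm{p}-\mu & M\\
M^\dagger & \mu-\bm{\alpha}\cdot\bm{p}\end{pmatrix},
\qquad M=[\Delta(\bm{x})].
\label{eqn:H}
\end{equation}
Here $[x]_{ab}=\epsilon_{abc}x_c$. For color vectors we write
$x\cdot y=\sum_c x_cy_c$, without complex conjugation. We shall need
\begin{equation}
[x][y]^T=x\cdot y-y\,x^T,\qquad [x]\,x=0 .
\label{eqn:eps}
\end{equation}

The weight of a configuration is $\exp(-\int d^3x\,|\Delta|^2/4G_CT)$
times the quark partition function in that field. It is positive, and
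invariant under translations, rotations and $U(3)$ transformations of
$\Delta$. Denoting the average with such a weight by $\av{\cdots}$, we
have the quark Green function
\begin{equation}
G(\bfk,z)=\frac13\sum_{a}
\big\langle (e_a,(z-H)^{-1}e_a)\big\rangle ,
\label{eqn:G}
\end{equation}
where $e_a$ is the positive-energy plane wave of momentum $\bfk$ and
color $a$. Equation~(\ref{eqn:G}) contains all diagrams with static
diquark lines, including vertex corrections and the nonlinear couplings
of the soft mode. We put $z=\omega+i\Gamma$. The constant $\Gamma>0$ may
represent the width due to the omitted modes, or be sent to zero. The
spectral function is $\rho=-\im G/\pi$, and we write $\xi=k-\mu$.

In the quasiclassical limit a quark moves on a straight line parallel to
$\bfk$ \cite{Andreev}. If $s$ is the coordinate on that line,
$\bm{\alpha}\cdot\bm{p}-\mu$ becomes $-i\partial_s$. With the particle
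amplitude $u$, the hole amplitude $-iw$ and $\eta=\Gamma-i\omega$, the
equation $H\Psi=z\Psi$ reads
\begin{equation}
u'=-\eta u-Mw,\qquad w'=\eta w-M^\dagger u .
\label{eqn:And}
\end{equation}
For a given field, the color matrix $iG(s,s')$ is the component $u$ of
the decaying solution with a source $\delta(s-s')$ added to the first
equation. The DOS is
\begin{equation}
\frac{N(\omega)}{N_0}=\int d\xi\,\rho
=\frac13\re\sum_\pm\av{\tr\, iG(s\pm0,s)} .
\label{eqn:N}
\end{equation}

Let us locate the T-matrix approximation in this scheme. We define
\begin{equation}
C(r)=\av{\Delta^*(\bm{r})\cdot\Delta(0)},\quad
\hat C(p)=\int_0^\infty\! dr\,e^{-pr}C(r).
\end{equation}
Eliminating $w$ from Eq.~(\ref{eqn:And}) and using Eq.~(\ref{eqn:eps}),
one finds the self-energy to first order in $C$,
\begin{equation}
\Sigma_T(\xi,\omega)=-\tfrac{2i}{3}\,\hat C(\eta-i\xi).
\label{eqn:ST}
\end{equation}
This is the static part of the T-matrix self-energy. For constant $C$ it
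is the BCS form $\Delta_T^2/(z+\xi)$ of Ref.~\cite{KKN}, with
$\Delta_T^2=2C/3$.

For $T_c\ll\mu$ and small $\varepsilon=(T-T_c)/T_c$ the weight is
$e^{-F/T}$, with the Ginzburg-Landau (GL) functional
\begin{equation}
F=\frac{2\mu^2}{\pi^2}\int d^3x\left[\varepsilon|\Delta|^2
+r_0^2\left(|\nabla\Delta|^2+3|\Delta|^4\right)\right]
\label{eqn:GL}
\end{equation}
and $r_0^2=7\zeta(3)/48\pi^2T^2$. These are the coefficients of a clean
BCS superconductor \cite{LV}, multiplied by the degeneracy factor four
\cite{KKKN05}. The quadratic part gives the Ornstein-Zernike (OZ) form
\begin{align}
C(r)&=\gamma\,\frac{e^{-mr}-e^{-\Lambda r}}{r}
=\gamma\int_m^\Lambda d\kappa\,e^{-\kappa r},
\label{eqn:OZ}\\
\gamma&=\frac{18\pi^3}{7\zeta(3)}\frac{T^3}{\mu^2},\qquad
m^2=\frac{\varepsilon}{r_0^2},\nonumber
\end{align}
where we have introduced a cutoff $\Lambda\sim1/r_0$ on the soft mode.
Thus $\hat C(p)=\gamma\ln[(\Lambda+p)/(m+p)]$, the logarithm familiar
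from three-dimensional critical scattering \cite{VT}.

At $\xi=\Gamma=0$ the ratio
$\re\Sigma_T/\omega=(2\gamma/3)\int_m^\Lambda
d\kappa/(\kappa^2+\omega^2)$ decreases with $|\omega|$. The dispersion
relation $\omega=\re\Sigma_T$ therefore has three solutions precisely
when
\begin{equation}
\left.\frac{\partial\,\re\Sigma_T}{\partial\omega}\right|_{0}
=\frac{2\gamma}{3}\left(\frac1m-\frac1\Lambda\right)>1 .
\label{eqn:triple}
\end{equation}
The three cases of Ref.~\cite{KKN} have $\mu=400$~MeV,
$\varepsilon=0.01$ and $T_c\simeq40$, $60$, $80$~MeV. They give
$2\gamma/3m\simeq0.6$, $1.3$, $2.4$, in line with the onset seen there.
On the other hand, the quartic term in Eq.~(\ref{eqn:GL}) adds
$8C(0)=8\gamma(\Lambda-m)$ to $m^2$ at one loop. After a shift of $T_c$
this leaves $m^2=\varepsilon/r_0^2-8\gamma m$, and
Eq.~(\ref{eqn:triple}) implies $8\gamma m>12m^2$. Hence the soft mode
makes the dispersion triple-valued only deep inside the Ginzburg region,
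however small $T_c/\mu$ is. One needs results which rely neither on
Eq.~(\ref{eqn:ST}) nor on Gaussian statistics.

\section{Gapless excitations and the unpaired channel}

In this section we derive two such results. The first is
\begin{equation}
\frac{N(\omega)}{N_0}=\frac13+\frac23\,\nu(\omega),\qquad
\nu(\omega)\ge0 ,
\label{eqn:floor}
\end{equation}
for all $\omega$ and $\Gamma$ and for any distribution of $\Delta$. Here
$\nu$ is the DOS, normalized to unity at $\Delta=0$, of a single
amplitude $u_1$ coupled to a color vector $w$ by
\begin{equation}
u_1'=-\eta u_1-\Delta\cdot w,\qquad w'=\eta w-\Delta^*u_1 .
\label{eqn:singlet}
\end{equation}

The meaning of Eq.~(\ref{eqn:floor}) is clearest in the limit considered
in Ref.~\cite{KKN}. If $C$ is constant, then
$\av{|\Delta(\bm{r})-\Delta(0)|^2}=0$ and each configuration is uniform.
The singular values of $M$ are $|\Delta|$, $|\Delta|$ and $0$, so that
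\begin{equation}
G=\frac13\,\frac1{z-\xi}
+\frac23\left\langle\frac{z+\xi}{z^2-\xi^2-|\Delta|^2}\right\rangle .
\label{eqn:uniform}
\end{equation}
This is the color average of the usual propagator of the condensed phase.
For $\Delta\ne0$ and $\Gamma\to0$ it gives $N(0)=N_0/3$, so the bound is
sharp. Equation~(\ref{eqn:ST}) gives $N(0)=0$ instead. So does the
selfconsistent approximation, whose solution in this limit is a
continuous superposition of BCS propagators with gaps between $0$ and
$2\Delta_T$ \cite{Tch97}.

Above $T_c$ the unpaired color changes from point to point, and gradients
mix it with the paired ones. The content of Eq.~(\ref{eqn:floor}) is that
no such mixing can remove it from the DOS.

To prove this, we set $\Delta=0$ for $|s|>L$ and let $L\to\infty$ at the
end; the Green function converges since $\Gamma>0$.
Equation~(\ref{eqn:And}) gives
\begin{align}
(|u|^2-|w|^2)'&=-2\Gamma(|u|^2+|w|^2),\label{eqn:flux}\\
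(u\cdot\tilde w+w\cdot\tilde u)'&=0,\label{eqn:bil}
\end{align}
where $(\tilde u,\tilde w)$ is any second solution.
Equation~(\ref{eqn:bil}) holds because $M^T=-M$.

The solutions which decay as $s\to-\infty$ form a three-dimensional
space. By Eq.~(\ref{eqn:flux}), every nonzero one has $|u|<|w|$ at all
$s$. They can thus be written as $u=-R_Lw$, with a matrix $R_L(s)$ of
norm less than one. The bilinear form in Eq.~(\ref{eqn:bil}) vanishes on
this space, which means $R_L^T=-R_L$. In the same way the solutions which
decay as $s\to+\infty$ obey $w=R_Ru$, with $\|R_R\|<1$ and $R_R^T=-R_R$.
At the source $u$ jumps by unity and $w$ is continuous. Therefore
\begin{align}
iG(s+0,s)&=(1+R_LR_R)^{-1},\nonumber\\
iG(s-0,s)&=-R_LR_R(1+R_LR_R)^{-1}.
\label{eqn:jump}
\end{align}
By antisymmetry we can write $R_L=[a]$ and $R_R=[b]^T$, with color
vectors of lengths $|a|=\|R_L\|$ and $|b|=\|R_R\|$.
Equation~(\ref{eqn:eps}) shows that the eigenvalues of $R_LR_R$ are $0$,
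$a\cdot b$ and $a\cdot b$. Inserting them in Eq.~(\ref{eqn:N}), we obtain
Eq.~(\ref{eqn:floor}) with
\begin{equation}
\nu=\re\left\langle\frac{1-a\cdot b}{1+a\cdot b}\right\rangle
=\left\langle\frac{1-|a\cdot b|^2}{|1+a\cdot b|^2}\right\rangle\ge0 .
\label{eqn:nu}
\end{equation}
The inequality holds even before averaging, at each point and for each
direction of $\bfk$.

It remains to identify $\nu$. Differentiating $u=-R_Lw$ and $w=R_Ru$
gives the Riccati equations of the quasiclassical theory \cite{Schopohl},
\begin{align}
R_L'&=M-2\eta R_L-R_LM^\dagger R_L,\nonumber\\
-R_R'&=M^\dagger-2\eta R_R-R_RMR_R ,
\label{eqn:Ric}
\end{align}
with $R_L(-L)=R_R(L)=0$. By Eq.~(\ref{eqn:eps}) they become
\begin{align}
a'&=\Delta-(2\eta+\Delta^*\cdot a)\,a,\nonumber\\
-b'&=\Delta^*-(2\eta+\Delta\cdot b)\,b .
\label{eqn:ab}
\end{align}
Now Eq.~(\ref{eqn:singlet}) is Eq.~(\ref{eqn:And}) with $M$ replaced by
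the row vector $\Delta^T$, and Eqs.~(\ref{eqn:jump}) and (\ref{eqn:Ric})
hold also for a rectangular $M$. With $R_L=a^T$ and $R_R=b$ they give
again Eq.~(\ref{eqn:ab}), and the DOS of $u_1$ is the expression
(\ref{eqn:nu}). This completes the proof.

In the language of Ref.~\cite{KKN}, $R_R$ is the amplitude for a quark to
turn into a hole after any number of resonant scatterings. It is
antisymmetric in color, like the amplitude of a single scattering. It
thus has a null vector, and at each energy one color combination is never
converted. The same algebra gives the perfectly conducting channel of
disordered wires with symplectic symmetry and an odd number of channels
\cite{Zirn,AS,Takane}, which was established rigorously for random Dirac
operators in Ref.~\cite{SSB}. What we add is that the color structure
puts heated quark matter in this class, together with the formula
(\ref{eqn:floor}). Equation~(\ref{eqn:singlet}) is known in soliton
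theory as the Manakov scattering problem \cite{Manakov}.

We remark that Eq.~(\ref{eqn:floor}) survives in an arbitrary static
chromomagnetic field, at the same quasiclassical order. The vector
potential along the line is removed by a Wilson line $V(s)$, with
$u\to Vu$ and $w\to V^*w$. This leaves the trace in Eq.~(\ref{eqn:N})
unchanged and replaces $M$ by $V^\dagger MV^*$, which is again
antisymmetric. A difference between the chemical potentials of the two
flavors only shifts $\omega$.

Our second result tells where the gapless weight lies at a given
momentum. It does not need the quasiclassical limit. Assign to each
configuration any smooth unit color vector $\hat n(\bm{x})$, and define
$P=\hat n^*\hat n^T$ and
\begin{equation}
K^2=\av{\tr(\nabla P)^2+|\Delta|^2-|\hat n^*\cdot\Delta|^2}.
\label{eqn:K}
\end{equation}
Then, for every $\bfk$ and every $\Omega\ge\sqrt3K$, the spectral
function at $\Gamma=0$ obeys
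\begin{equation}
\int_{\xi-\Omega}^{\xi+\Omega}d\omega\,\rho(\bfk,\omega)
\ge\left(\frac1{\sqrt3}-\frac K\Omega\right)^2 .
\label{eqn:weight}
\end{equation}

To see this, we work in a periodic box and include the averages over the
configuration and over the color $a$ in the scalar product. By
Eq.~(\ref{eqn:G}), $\rho$ is then the spectral measure of $H$ in the unit
vector $e=\{e_a\}$. The trial state $\phi=\sqrt3Pe$ has unit norm, and
$(e,\phi)=1/\sqrt3$. The particle and hole components of $(H-\xi)\phi$
are $-i\sqrt3(\bm{\alpha}\cdot\nabla P)e$ and $\sqrt3M^\dagger Pe$. Since
$\tr(\partial_iP\partial_jP)$ is symmetric in $i,j$, and
$\tr(PMM^\dagger)=|\Delta|^2-|\hat n^*\cdot\Delta|^2$ by
Eq.~(\ref{eqn:eps}), we have $\|(H-\xi)\phi\|=K$. Let $\Pi$ project on
$|H-\xi|\le\Omega$. Then $\|(1-\Pi)\phi\|\le K/\Omega$, and
\begin{equation}
\frac1{\sqrt3}=(\Pi e,\phi)+(e,(1-\Pi)\phi)
\le\|\Pi e\|+\frac K\Omega .
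\end{equation}
This is Eq.~(\ref{eqn:weight}), whose left side equals $\|\Pi e\|^2$.

For a smooth field one may choose $\hat n=\Delta/|\Delta|$. Then $K$ does
not change when the amplitude of the field is scaled up, whereas the gap
$\Delta_T$ grows in proportion. For a Gaussian field, smooth or not, $K$
can be evaluated as follows. We split $\Delta=\Delta_<+\Delta_>$ at any
wave number and take $\hat n=\Delta_</|\Delta_<|$. Then
$\tr(\nabla P)^2=2|(\nabla\Delta_<)_\perp|^2/|\Delta_<|^2$, where $\perp$
denotes the two color components orthogonal to $\hat n$. At a given point
$\Delta_<$, $\nabla\Delta_<$ and $\Delta_>$ are independent, and
$\av{|\Delta_<|^{-2}}=3/(2\av{|\Delta_<|^2})$. Hence
\begin{equation}
K^2=2\,\frac{\av{|\nabla\Delta_<|^2}}{\av{|\Delta_<|^2}}
+\frac23\av{|\Delta_>|^2}.
\end{equation}
The delta-function picture of Ref.~\cite{KKN} applies when nearly all the
strength lies at wave numbers much smaller than $\Delta_T$. In that case
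$K\ll\Delta_T$, and Eq.~(\ref{eqn:weight}) places a weight approaching
$1/3$ in the middle of the supposed gap.

\section{Pseudogap and spectral function near the critical point}

We next turn from bounds to explicit forms. Equation~(\ref{eqn:singlet})
makes sense for a field with any number $n$ of components, the physical
value being $n=3$. For $n\to\infty$ at fixed $C(r)$ we shall find
\begin{gather}
\frac{N(\omega)}{N_0}=\frac13+\frac23\,\re\frac{1-g}{1+g},
\label{eqn:largen}\\
g=-\hat C'(p),\qquad p=2\eta+\hat C(p),\quad \re p>\Gamma .\nonumber
\end{gather}
No expansion in the strength of the field is involved.

Eliminating $w$, we write the Green function of $u_1$ as
${\cal G}=(\eta+\partial_s+S)^{-1}$, where
\begin{equation}
S(s,s')=\theta(s'-s)\,e^{-\eta(s'-s)}\,\Delta(s)\cdot\Delta^*(s').
\end{equation}
Unlike the original problem, this contains the field only through a
color-singlet bilinear. Let $\delta^2$ be the supremum over $r$ of the
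variance of $\Delta(0)\cdot\Delta^*(r)$. For a Gaussian field
$\delta^2=C(0)^2/n$. For the GL weight, continued by $F\to(n/3)F$, one
has $\delta^2=O(1/n)$ by the standard factorization of singlet operators
in vector models \cite{MZ}.

Replacing $S$ by its mean gives
${\cal G}_0=[\eta+i\xi+\hat C(\eta-i\xi)]^{-1}$. With
$\delta S=S-\av{S}$, the resolvent identity yields exactly
\begin{equation}
\av{{\cal G}}-{\cal G}_0
={\cal G}_0\av{\delta S\,{\cal G}\,\delta S}{\cal G}_0 .
\end{equation}
Up to a factor $i$, ${\cal G}$ is a block of the resolvent of a Hermitian
operator, so $\|{\cal G}\|\le1/\Gamma$. Acting on a normalized plane
wave, $\delta S$ and $\delta S^\dagger$ give states of root-mean-square
norm at most $\delta/\Gamma$. Finally $\re\hat C\ge0$, because $C$ is a
correlation function, and so $\Gamma|{\cal G}_0|^2\le\re{\cal G}_0$.
Integrating over $\xi$, we obtain
\begin{equation}
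|\nu-\nu_0|\le\frac{\delta^2}{\Gamma^4}\,\nu_0,\qquad
\nu_0=\frac1\pi\re\!\int d\xi\,{\cal G}_0 .
\label{eqn:err}
\end{equation}
In terms of $p=\eta-i\xi$, the denominator of ${\cal G}_0$ is
$2\eta-p+\hat C(p)$. It has a positive real part on the line
$\re p=\Gamma$ and behaves as $-p$ at infinity. By the argument principle
it has exactly one zero to the right of that line. Closing the contour
there and subtracting the large semicircle gives
$\nu_0=\re[2/(1+g)-1]$, which is Eq.~(\ref{eqn:largen}).

Equation~(\ref{eqn:err}) shows that the error is $O(1/n)$ at fixed
$\Gamma>0$. It does not guarantee a small error for strong fields at
$n=3$. Equation~(\ref{eqn:largen}) is, however, exact at $n=3$ in two
opposite cases: to first order in $C$, and for a uniform field of fixed
modulus. The same contour integral applied to Eq.~(\ref{eqn:ST}) gives
$N/N_0=\nu_0$ with $C\to2C/3$, which is correct only in the first case.
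For $C=D^2e^{-\kappa r}$ and $\Gamma\to0$, for example, the T-matrix
value is $N(0)/N_0=\kappa/\sqrt{\kappa^2+8D^2/3}$. It violates
Eq.~(\ref{eqn:floor}) once $D>\sqrt3\kappa$.

At large $n$ the Hartree approximation for the GL weight is exact down to
$T_c$ \cite{MZ}. The function $C$ keeps the form (\ref{eqn:OZ}), now with
$m^2+6\gamma m=\varepsilon/r_0^2$. For $\Lambda\gg\gamma,m,|\eta|$ we put
$W=(m+p)/\gamma$, so that $g=1/W$, and find
\begin{gather}
\frac{N(\omega)}{N_0}=1-\frac43\,\re\frac1{1+W},\label{eqn:W}\\
W+\ln W=\ln\frac\Lambda\gamma+\frac{m+2\Gamma-2i\omega}{\gamma}.
\nonumber
\end{gather}
At this order the pseudogap thus survives the nonlinear fluctuations. Its
relative depth $4/[3(1+W)]$ at $\omega=0$ grows as $T$ is lowered, and
saturates at $T_c$.

Let us now consider the spectral function at $n=3$. We construct an
ensemble which has a prescribed $C(r)$, and hence the same T-matrix
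self-energy (\ref{eqn:ST}), but for which all orders can be summed. In
the quasiclassical limit only the statistics along a line matter. We
divide the line into domains with independent lengths $\ell$, of
probability density ${\cal P}(\ell)$ and mean $\bar\ell$, and take the
stationary version of this process. In each domain $\Delta=D\hat n$,
where $D$ is fixed and $\hat n$ is an independent, uniformly distributed
unit vector. Two points are correlated only if they lie in the same
domain, so
\begin{equation}
C(r)=\frac{D^2}{\bar\ell}\int_r^\infty d\ell\,(\ell-r){\cal P}(\ell).
\label{eqn:Cdom}
\end{equation}
Any convex $C$ which decreases to zero and has a finite slope at the
origin is obtained with $D^2=C(0)$ and ${\cal P}=-C''/C'(0)$. We assume
that ${\cal P}$ decays exponentially. This includes the OZ function
(\ref{eqn:OZ}) for all $\gamma$ and all $m>0$.

The exact Green function of this ensemble is
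\begin{equation}
iG(\xi,z)=\frac1{\bar\ell}\left(\alpha+\frac{\beta^2}{1-\tau}\right).
\label{eqn:exact}
\end{equation}
Each of $X=\tau,\beta,\alpha$ is the combination
$X=\av{X_{D=0}+2X_D}/3$, averaged over $\ell$, of the elementary
functions
\begin{align}
\tau_D&=\frac{e^{-i\xi\ell}}{f(\ell)},\qquad
\beta_D=\int_0^\ell dx\,e^{-i\xi(\ell-x)}\frac{f(x)}{f(\ell)},
\nonumber\\
\alpha_D&=\int\frac{dx\,dy}{f(\ell)}
\left[e^{-i\xi r}f(x)f(y)-e^{i\xi r}h(x)h(y)\right].
\label{eqn:abt}
\end{align}
The last integral runs over $x,y>0$ with $r=\ell-x-y>0$, and with
$E=\sqrt{\eta^2+D^2}$,
\begin{equation}
f(x)=\cosh Ex+\frac\eta E\sinh Ex,\quad h(x)=\frac DE\sinh Ex .
\end{equation}

The derivation uses an average over random phases, a device known from
the theory of localization \cite{ATAF}. With the field again cut off at
$|s|=L$, we modify the matching condition at the $j$-th wall to
$w(s_j-0)=\zeta_jw(s_j+0)$. For $|\zeta_j|=1$ this amounts to a change of
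the phase of $\Delta$ on the right of that wall, and does not affect the
averaged $G$. For $|\zeta_j|\le1$ the flux $|u|^2-|w|^2$ cannot increase
at a wall. Equation~(\ref{eqn:flux}) then excludes a nonzero solution
which decays at both ends, so $G$ is holomorphic in each $\zeta_j$ on the
closed unit disk. By the mean value property we may set all $\zeta_j=0$.
In other words, no hole enters any domain from the right.

Inside a domain the colors separate into two paired channels and a free
one. Let $x$ and $y$ be the distances from the left and right walls. In a
paired channel the solution with no incoming hole is
$(u,w)=(f(y),h(y))$, and the one with no incoming particle is
$(-h(x),f(x))$. They satisfy $f(x)f(y)+h(x)h(y)=f(\ell)$.
Equation~(\ref{eqn:jump}) then gives $iG(s,s')=f(x')f(y)/f(\ell)$ for
$s>s'$, and $-h(x)h(y')/f(\ell)$ for $s<s'$. Two points in the same
domain thus contribute $\alpha$. Otherwise the particle leaves the first
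domain with amplitude $\beta$, crosses any number of domains with
amplitude $\tau$ each, and ends in the last with amplitude $\beta$. These
factors are independent, and each becomes a multiple of the unit matrix
when averaged over $\hat n$. Since there are $1/\bar\ell$ domains per
unit length, the geometric sum gives Eq.~(\ref{eqn:exact}).

The solution has the following properties at $\xi=\omega=0$ and
$\Gamma\to0$, for every $D>0$ and every such ${\cal P}$:
\begin{equation}
\frac{\partial^2\rho}{\partial\omega^2}<0,\qquad
\frac{\partial\,\re\Sigma}{\partial\omega}<1,\qquad
\rho\ge\frac{r_c}{3\pi},
\label{eqn:nodip}
\end{equation}
where $r_c=\hat C(0)/C(0)$. Moreover $\partial\rho/\partial\omega=0$
there. The spectral function therefore has a peak at the Fermi energy,
and the slope condition (\ref{eqn:triple}) is never met by the full
self-energy. For the same $C(r)$ the T-matrix approximation gives
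$\rho=3/(2\pi D^2r_c)$, which tends to zero at strong coupling.

To prove Eq.~(\ref{eqn:nodip}), we carry out the integrals
(\ref{eqn:abt}) at $\xi=0$. With $\lambda=\eta/E$, $t_E=\tanh E\ell$ and
$\sigma_E=1/\cosh E\ell$, they are
\begin{align}
\tau_D&=\frac{\sigma_E}{1+\lambda t_E},\qquad
\beta_D=\frac{t_E+\lambda(1-\sigma_E)}{E(1+\lambda t_E)},\nonumber\\
\alpha_D&=\frac{\lambda\ell}{E}
+\frac{(1-2\lambda^2)(1-\sigma_E)-\lambda t_E}{E^2(1+\lambda t_E)} .
\end{align}
The averages are analytic at $\eta=0$. We take $D$ as the unit of energy,
write $t=\tanh\ell$ and $\sigma=1/\cosh\ell$, and expand
$X=X_0-X_1\eta+X_2\eta^2+\cdots$. The coefficients are
\begin{align}
3\tau_0&=\av{1+2\sigma},\qquad 3\tau_1=\av{\ell+2\sigma t},\nonumber\\
3\tau_2&=\av{\ell^2/2+\sigma t(2t-\ell)},\nonumber\\
3\beta_0&=\av{\ell+2t},\qquad
3\beta_1=\av{\ell^2/2+2\sigma(1-\sigma)},\nonumber\\
3\beta_2&=\av{\ell^3/6+\ell\sigma^2-t+2t\sigma(1-\sigma)},\nonumber\\
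3\alpha_0&=\av{\ell^2/2+2(1-\sigma)},\nonumber\\
3\alpha_1&=\av{\ell^3/6-2\ell+2t(2-\sigma)},\nonumber\\
3\alpha_2&=\av{\ell^4/24+\ell\sigma t-6(1-\sigma)+2t^2(2-\sigma)}.
\end{align}
With $Q=\beta_0/(1-\tau_0)$, Eq.~(\ref{eqn:exact}) becomes
$\bar\ell\,iG=I_0+iI_1\omega-I_2\omega^2+\cdots$, where
\begin{align}
I_0&=\alpha_0+Q\beta_0,\qquad
I_1=\alpha_1+2Q\beta_1+Q^2\tau_1,\nonumber\\
I_2&=\alpha_2+2Q\beta_2+Q^2\tau_2
+\frac{(\beta_1+Q\tau_1)^2}{1-\tau_0}.
\end{align}
Thus $\pi\bar\ell\rho=I_0-I_2\omega^2+\cdots$ and
$1-\partial\,\re\Sigma/\partial\omega=\bar\ell I_1/I_0^2$. The third
inequality in Eq.~(\ref{eqn:nodip}) follows from $I_0\ge\av{\ell^2}/6$,
because Eq.~(\ref{eqn:Cdom}) gives $r_c=\av{\ell^2}/2\bar\ell$.

For the other two we put $v=\tanh(\ell/2)$. Then $t=2v/(1+v^2)$,
$1-\sigma=tv$ and $\ell\ge2v(1+v^2/3)\ge t$. Since
$\ell+2t\ge4tv$, we have $Q\ge2$. Hence $I_1\ge\alpha_1+4\tau_1>0$, which
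is the second inequality. Next, $\tau_2>0$ because
$t(2t-\ell)\ge-\ell^2/8$. Using $\ell\ge t$ and $t^2=1-\sigma^2$, we also
find
\begin{align}
3\beta_2&\ge\av{\ell^3/6-t(1-\sigma)^2},\nonumber\\
3\alpha_2&\ge-\av{(1-\sigma)^2(2-\sigma)}.
\label{eqn:b2a2}
\end{align}
Here $t(1-\sigma)^2=(2v)^3v^2/(1+v^2)^3\le4\ell^3/27$, so that
$\beta_2>0$ and $I_2>\alpha_2+4\beta_2$. With $\ell^3\ge8v^3(1+v^2)$,
Eq.~(\ref{eqn:b2a2}) gives
\begin{gather}
\alpha_2+4\beta_2\ge
\left\langle\frac{4v^3B(v)}{9(1+v^2)^3}\right\rangle,\\
B(v)=4(1+v^2)^4-3v-24v^2-9v^3 .\nonumber
\end{gather}
We use $v\le v^2+1/4$ in the two odd terms and drop the positive terms of
order $v^6$ and $v^8$. This leaves $4B\ge13-53v^2+60v^4$, which is
positive since $53^2<4\cdot13\cdot60$. Therefore $I_2>0$, and
Eq.~(\ref{eqn:nodip}) is proved.

The peak is particularly simple for ${\cal P}=\kappa e^{-\kappa\ell}$,
i.e., $C=D^2e^{-\kappa r}$. This ensemble is realized in three dimensions
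by cutting space with random planes \cite{Switzer}. For $D\to\infty$ at
fixed $\xi$ and $z$ the paired channels drop out of
Eq.~(\ref{eqn:exact}). One has
$\tau=\kappa\beta=\kappa^2\alpha=\kappa/[3(\kappa+\eta+i\xi)]$, and
\begin{equation}
G\to\frac13\,\frac1{z-\xi+2i\kappa/3}.
\end{equation}
Strong resonant scattering thus leaves a quasiparticle of residue $1/3$
on the free dispersion. Its width is fixed by the correlation length and
does not grow with the coupling.

\section{Summary and concluding remarks}

We have examined the resonant scattering of quarks off the static diquark
soft mode to all orders. The DOS splits exactly into an inert third and a
non-negative remainder, whatever the coupling and the statistics of the
field. The remainder has a $1/n$ expansion, whose leading term shows a
pseudogap which persists through the Ginzburg region. This supports the
pseudogap of Refs.~\cite{KKKN04,KKKN05}. The BCS-like gap obtained in
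Ref.~\cite{KKN} for a very soft mode does not survive: a third of the
weight stays at its center. In the solvable ensemble there is not even a
depression of the spectral function at the Fermi surface. A gap-like
structure can therefore not be inferred from the structure factor of the
soft mode alone.

The results differ in their generality. Equations~(\ref{eqn:floor}) and
(\ref{eqn:weight}) hold for the actual weight of the static field.
Equation~(\ref{eqn:W}) holds for the GL weight at leading order in $1/n$.
Equation~(\ref{eqn:nodip}) is proved for the domain ensembles, whose
higher correlation functions differ from those of the GL weight. We have
not proved that the GL weight gives a central peak when $K$ is comparable
to $\Delta_T$ or larger, as it may be for the parameters of
Ref.~\cite{KKN}.

The lower bound on the DOS uses only the antisymmetry of the pairing
matrix. It therefore applies also to an $SU(3)$-symmetric atomic Fermi
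gas in the quasiclassical regime. For any odd number $N_c$ of colors,
$\det R_L=0$ and Eq.~(\ref{eqn:jump}) give $N\ge N_0/N_c$. There is no
such bound for two colors, where a uniform field gaps all quarks. Lattice
studies of two-color QCD may thus differ qualitatively from real QCD in
this respect.

Reference~\cite{KKN} asked how the soft mode competes with unscreened
gluons. We have seen that static magnetic gluons do not affect the bound
on the DOS. The time dependence of the fields, color-dependent scalar
potentials and the curvature of the Fermi surface do break the
conservation law (\ref{eqn:bil}). Their effects need not be negligible at
$T_c/\mu=0.1$--$0.2$, and remain to be evaluated.

\end{document}
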